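\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\Q{\mathcal{Q}}
\def\HH{\mathcal{H}}
\def\KL{\mathrm{KL}}
\def\Id{\mathrm{Id}}
\def\dist{\mathrm{dist}}
\newcommand\step[1]{\vspace{2mm}\noindent{\bf Step #1:}}

\begin{document}

\title{Sharp Diophantine bounds \\ for the concentration function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the correct order of the exponential term in the inequalities of
Rudelson--Vershynin and Friedland--Sodin for the L\'evy concentration function of a
weighted sum. The new bound is optimal up to numerical constants, in every dimension
and for every accuracy of Diophantine approximation. For sums of random signs on the
line we also find the asymptotically exact constant in the exponent. The proof combines
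Fourier analysis with an entropy inequality.

\vskip 0.5\baselineskip

\noindent {\bf Bornes diophantiennes optimales pour la fonction de concentration.}
Nous d\'eterminons, en toute dimension, l'ordre exact du terme exponentiel dans les
in\'egalit\'es de Rudelson--Vershynin et de Friedland--Sodin. Pour les sommes de signes
al\'eatoires sur la droite, nous obtenons aussi la constante asymptotique.
\end{abstract}

\section{Introduction}

\noindent For a random vector $S$ in $\RR^d$, the {\em L\'evy concentration function} is
\[ \Q(S;r) = \sup_{x \in \RR^d} \PP\big\{ |S-x| \leq r \big\}~, \qquad \Q(S) = \Q(S;1)~, \]
where $|\cdot|$ is the Euclidean norm. We consider $S = \sum_{k=1}^n X_k a_k$, where
$X_1,\dots,X_n$ are independent copies of a real random variable $X$, and the vectors
$a_k \in \RR^d$ are the rows of a matrix $A$. Throughout, $C,c,C_0,c_1,\dots$ are positive
numerical constants.

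Building on the method of Hal\'asz \cite{H}, Rudelson and Vershynin \cite{RV1} showed that
$S$ is spread out if the coefficients are badly approximable. Friedland and Sodin \cite{FS}
simplified the argument and extended it to $\RR^d$, assuming that $\Q(X) \leq 1-p$ and
\begin{equation}\label{fs}
\dist(A\eta,\ZZ^n) \geq \alpha \quad \text{whenever} \quad |\eta| \leq D, \ \|A\eta\|_\infty \geq 1/2~.
\end{equation}
Both assumptions were later relaxed, in \cite{RV2} and \cite{EZ,E}, to
\begin{gather}
\dist(A\eta,\ZZ^n) \geq \min(\gamma|A\eta|,\alpha) \quad \text{whenever} \quad |\eta| \leq D~, \label{rv} \\
\EE \min\big((X-X')^2,1\big) \geq p~. \label{p}
\end{gather}
Here $\alpha,D>0$, $0<\gamma,p \leq 1$, and $X'$ is an independent copy of $X$. Note that
(\ref{fs}) implies (\ref{rv}) with $\gamma=1$, and $\Q(X) \leq 1-p$ implies (\ref{p}). Put
\[ V = \left( \frac{\gamma \sqrt{p}\, D}{\sqrt d} \right)^d \det{}^{1/2} (A^TA)~. \]
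The best estimate in these parameters known to us is that of Eliseeva \cite[Corollary 3]{E}
(Eliseeva and Zaitsev \cite{EZ} for $d=1$):
\begin{equation}\label{old}
\Q(S;d/D) \leq C^d \big\{ V^{-1} + \exp(-cp\alpha^2) \big\}~.
\end{equation}
For $D \leq d$ it contains the bound on $\Q(S)$ from \cite{FS}.

The estimate (\ref{old}) is empty unless $p\alpha^2$ is at least of order $d$, and for fixed
$\alpha$ it does not tend to zero as $V \to \infty$. To see what could replace it, take
$d=1$ and a typical vector with $n$ coordinates. It satisfies (\ref{fs}) until $V$ is roughly
$(\sqrt n/\alpha)^n$, while $\Q(S)$ may be as large as $(1-p)^n$. Solving for $n$ leads to
\[ N = \alpha^2 + \frac{\log V}{\log\big(2 + \alpha^{-2}\log V\big)}~. \]
Our main result is that no system of coefficients, however long, is essentially worse than
this example.

\begin{theorem}\label{thm1}
Assume (\ref{rv}) and (\ref{p}), and let $V>1$. Then
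\begin{equation}\label{new}
\Q(S;d/D) \leq C^d\, V^{-1} + \exp(-cpN)~.
\end{equation}
\end{theorem}

Thus the factor $C^d$ in front of the exponential disappears, and $\alpha^2$ is replaced by
the larger quantity $N$. The gain is present already for $d=1$. For fixed $p$ and $\alpha$,
the bound is $\exp(-c'\log V/\log\log V)$ as $V \to \infty$. For fixed $p$ and
$\alpha^2 = \eps \log V$ with $\eps$ small, it is $V^{-c'/\log(1/\eps)}$ in place of
$V^{-c'\eps}$.

Only the numerical constants in (\ref{new}) can be improved, even under the assumptions
of \cite{FS}.

\begin{theorem}\label{thm2}
Let $d \geq 1$, $0<p \leq 1/2$, $\alpha,D>0$, $V \geq e^d$, and let
$\PP\{X=3\} = p = 1-\PP\{X=0\}$, so that $\Q(X)=1-p$. There exist $n$ and
$a_1,\dots,a_n \in \RR^d$ satisfying (\ref{fs}), with the prescribed value of $V$
(for $\gamma=1$), such that
\[ \Q(S;d/D) \geq c^d\, V^{-1} + c\exp(-CpN)~. \]
\end{theorem}

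In the classical Littlewood--Offord setting we can also identify the constant.

\begin{theorem}\label{thm3}
Let $d=1$ and $\PP\{X=\pm1\}=1/2$. For every $0<\eps<1$ there is $t_0$ with the following
property. Suppose that $\alpha,D,T>0$ and $t = \alpha^{-2}\log T \geq t_0$. Then every
$a=(a_1,\dots,a_n)$ with $D|a|=T$ which obeys (\ref{fs}) satisfies
\[ \Q(S;1/D) \leq 2 \cdot 4^{-(1-\eps)\log T/\log t}~, \]
and for some such $n$ and $a$ one has
$\Q(S;1/D) \geq \frac1{16} \cdot 4^{-(1+\eps)\log T/\log t}$.
\end{theorem}

The idea is to replace each $X_k$ by a random walk of about $\alpha^{-2}\log V$ steps, for
which the usual Fourier argument is efficient. Expanding the walk in binary digits shows that
this multiplies the entropy of the sum only by the logarithm of the number of steps. It then
remains to compare entropy with concentration. For the atoms of a Bernoulli sum, such a
comparison was recently proved by Li \cite{Li}, following \cite{JSS}: the Shannon entropy is
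at most twice the min-entropy. We need a version for small balls in $\RR^d$ and dependent
summands (Lemma~\ref{ent}), and prove it by a different method.

\section{Proof of Theorem~\ref{thm1}}

Multiplying all the $a_k$ by $D/\sqrt d$, we assume from now on that $D=\sqrt d$. Then the
radius $d/D$ is $\sqrt d$, and $V^2 = \det(\gamma^2 p A^TA)$. We write $G,G'$ for standard
Gaussian vectors in $\RR^d$, independent of each other and of everything else, and
$\widehat Y(\eta) = \EE e^{2\pi i \eta\cdot Y}$.

\step{1} (This reduction follows \cite{FS} and \cite{EZ}.) Let
\[ f(\eta) = \dist(A\eta,\ZZ^n)~, \qquad
   \psi(\eta) = \sum_{k=1}^n \big(1-\cos(2\pi\eta\cdot a_k)\big) \geq 8f(\eta)^2~, \]
and for $\tau,s>0$ set
\[ K(\tau,s) = -\log \EE e^{-\tau\psi(sG)}~, \qquad F(\tau,s) = \EE e^{-\tau f(sG)^2}~. \]
Thus $e^{-K(\tau,s)} \leq F(8\tau,s)$. By Jensen's inequality,
\begin{equation}\label{jensen}
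K(\tau,s) \geq (\tau/\tau')\, K(\tau',s) \qquad (\tau \leq \tau')~.
\end{equation}
We have $e^{-\tau\psi} = \widehat{Y_\tau}$ for $Y_\tau = \sum \nu_k a_k$, where the $\nu_k$
are independent differences of two independent Poisson variables of mean $\tau/2$. Since
$\EE e^{2\pi i sG\cdot y} = e^{-2\pi^2s^2|y|^2}$,
\begin{equation}\label{poisson}
e^{-K(\tau,s)} = \EE \exp\big(-2\pi^2s^2|Y_\tau|^2\big)~.
\end{equation}
In particular, $K$ is non-decreasing in $s$. The same Gaussian identity and Markov's
inequality give, for any random vector $Y$,
\begin{equation}\label{smooth}
\Q(Y;r) \leq e^{20s^2r^2}\, \EE \big|\widehat Y(sG)\big|~.
\end{equation}

Let $z=|X-X'|$. From $x \leq e^{-(1-x^2)/2}$ we get
$|\widehat S(\eta)| \leq \exp(-\frac12 \EE\psi(z\eta))$. For $z>0$ put
$z^* = \lceil 1/z \rceil z \geq 1$. As $\psi(m\eta) \leq m^2\psi(\eta)$ for integer $m$, we
have $\psi(z\eta) \geq \frac14 \min(z^2,1)\,\psi(z^*\eta)$. Hence, by (\ref{p}),
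\[ |\widehat S(\eta)| \leq \exp\Big(-\frac p8\, \widetilde\EE\, \psi(z^*\eta)\Big)
   \leq \widetilde\EE \exp\Big(-\frac p8\, \psi(z^*\eta)\Big)~, \]
where $\widetilde\EE$ refers to the law of $z$ reweighted by $\min(z^2,1)$ and normalised.
Now (\ref{smooth}) and the monotonicity in $s$ yield
\begin{equation}\label{step1}
\Q(S;\sqrt d) \leq \exp\big(20s^2d - K(p/8,s)\big) \qquad (s>0)~.
\end{equation}

\step{2} We claim that
\begin{align}
F(\tau,s) &\leq e^{-\tau\alpha^2/4} + C^d \det{}^{-1/2}(\tau\gamma^2s^2A^TA)
   && (s \leq 1)~, \label{Fa} \\
F(\tau,s) &\leq e^{-\tau\alpha^2/4} + \det{}^{-1/4}(\Id+\tau\gamma^2s^2A^TA) + e^{-d/(32s^2)}
   && (s \leq \tfrac14)~. \label{Fb}
\end{align}
Both rest on the separation argument of \cite{FS,RV2}. Let
$\mathcal B = \{\eta : f(s\eta)<\alpha/2\}$. The complement of $\mathcal B$ contributes at
most $e^{-\tau\alpha^2/4}$ to $F$. Since $f$ is even and subadditive, (\ref{rv}) implies
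\begin{equation}\label{sep}
\gamma s|A(\eta-\eta')| \leq f(s\eta)+f(s\eta') \quad \text{if} \quad
\eta,\eta' \in \mathcal B, \ s|\eta-\eta'| \leq \sqrt d~.
\end{equation}

Let $\Omega$ be a closed ball of radius $\sqrt d/2$ that meets $\mathcal B$, and let $\eta'$
minimise $f(s\,\cdot)$ on $\Omega$. By (\ref{sep}),
$f(s\eta) \geq \gamma s|A(\eta-\eta')|/2$ on $\Omega\cap\mathcal B$, so
\[ \int_{\Omega\cap\mathcal B} e^{-\tau f(s\eta)^2} d\eta
   \leq (4\pi)^{d/2}\det{}^{-1/2}(\tau\gamma^2s^2A^TA)~. \]
A ball of radius $\sqrt d/2$ has volume at least $1$, whence
\[ e^{-|\eta|^2/2} \leq e^{d/8} \int_{|y-\eta| \leq \sqrt d/2} e^{-|y|^2/4}\,dy~. \]
Integrating over the centre $y$ of $\Omega$, we obtain (\ref{Fa}).

Next, by (\ref{sep}), the square of the contribution of $\mathcal B$ to $F$ is at most
\[ \EE \exp\Big(-\frac{\tau\gamma^2s^2}{2}|A(G-G')|^2\Big) + \PP\big\{s|G-G'|>\sqrt d\big\}~. \]
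The first term equals $\det^{-1/2}(\Id+2\tau\gamma^2s^2A^TA)$. Since
$\EE e^{|G|^2/4}=2^{d/2}$, the second is at most
$2^{d/2}e^{-d/(8s^2)} \leq e^{-d/(16s^2)}$. This proves (\ref{Fb}).

\step{3} Let $h$, $I$ and $\KL$ denote differential entropy, mutual information and relative
entropy; see \cite{CT} for their standard properties. For a bounded random vector $Y$ put
\[ \HH(Y) = h(Y+G)-h(G) = I(Y;Y+G)~. \]
For a finitely supported probability measure $\mu$ on $\ZZ$, put
\[ \Lambda(\mu) = \sum_{m,m'} \sqrt{\mu_m}\,\mu_{m'}(m-m')^2~. \]

\begin{lemma}\label{ent}
Let $s>0$, $b_k = 4\pi s a_k$ and $K=K(1,s)$. For any random vector $\xi$ with values in
$(\mathrm{supp}\,\mu)^n$,
\[ \HH\Big(\sum_{k=1}^n \xi_kb_k\Big) \leq \big(2+6\Lambda(\mu)\big)K
   + 2\,\KL\big(\xi\,\|\,\mu^{\otimes n}\big)~. \]
In particular, $\HH(\sum\sigma_kb_k) \leq 19K$ for independent symmetric signs $\sigma_k$.
\end{lemma}

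\noindent{\em Proof.} We first construct a random vector $W_0$ of small entropy whose law
changes little under the shifts by the $b_k$. Let $P$ be the law of $4\pi sY_{1/2}$, and let
\[ \varphi(x) = (2\pi)^{-d/4}e^{-|x|^2/4}~, \qquad g(x) = e^{K/2}\int\varphi(x-y)\,P(dy)~. \]
By (\ref{poisson}), $\Pi(dy,dy') = e^{K-|y-y'|^2/8}P(dy)P(dy')$ is a probability measure. Let
$(Y,Y')$ have the law $\Pi$. The identity
\begin{equation}\label{prod}
\varphi(x-y)\varphi(x-y') = e^{-|y-y'|^2/8}\,\varphi^2\Big(x-\frac{y+y'}2\Big)
\end{equation}
shows that $g^2$ is the density of $W_0 = (Y+Y')/2+G$.

Put $\Delta = \EE|Y-Y'|^2/8$. Then $0 \leq I(Y;Y') \leq \KL(\Pi\,\|\,P\otimes P) = K-\Delta$.
Comparing the conditional law of $W_0$ given $(Y,Y')$ with the standard Gaussian law centred
at $Y'$, we get $I(W_0;Y\,|\,Y') \leq \Delta$. Likewise $I(W_0;Y'\,|\,Y) \leq \Delta$.
Therefore
\begin{equation}\label{W0}\begin{split}
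h(W_0)-h(G) &= I(W_0;Y') + I(W_0;Y\,|\,Y') \\
 &\leq I(Y;Y') + I(W_0;Y'\,|\,Y) + \Delta \leq K+\Delta \leq 2K~.
\end{split}\end{equation}
Next, let $w_k = \|g-g(\cdot-b_k)\|_2^2$. By (\ref{prod}),
\[ \langle g, g(\cdot-b_k)\rangle = e^K\,\EE e^{-2\pi^2s^2|Y_1+a_k|^2}
   = e^K\,\EE\big[\cos(2\pi sG\cdot a_k)\,e^{-\psi(sG)}\big]~. \]
Jensen's inequality for the probability density $e^{K-\psi(sG)}$ now gives
\begin{equation}\label{energy}
\sum_k w_k = 2\,\EE\big[\psi(sG)\,e^{K-\psi(sG)}\big] \leq 2K~.
\end{equation}

Take $W_0$ independent of $\xi$, and let $W_k = W_{k-1}+\xi_kb_k$. Fix $k$. Let $u$ be the
density of $W_{k-1}$, and put $u_m = u(\cdot-mb_k)$, $\bar u = \sum\mu_mu_m$. Since $u$ is a
mixture of translates of $g^2$, the joint convexity of the squared Hellinger distance gives
\[ \|\sqrt{u_m}-\sqrt{u_{m'}}\|_2^2 \leq (m-m')^2w_k~, \qquad
   \|\sqrt{u_m}-\sqrt{\bar u}\|_2^2 \leq w_k\sum_{m'}\mu_{m'}(m-m')^2~. \]
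Apply the identity $y^3 = 1+\frac32(y^2-1)+(y-1)^2(y+\frac12)$ to
$y = \sqrt{u_m/\bar u} \leq \mu_m^{-1/2}$. It yields
\[ \sum_m\mu_m\int u_m^{3/2}\,\bar u^{-1/2}
   \leq 1+\frac32\sum_m\sqrt{\mu_m}\,\|\sqrt{u_m}-\sqrt{\bar u}\|_2^2
   \leq 1+\frac32\Lambda(\mu)w_k~. \]
We have $h(W_k) \leq -\EE\log\bar u(W_k)$ and $h(W_{k-1}) = -\EE\log u_{\xi_k}(W_k)$. We use
the variational inequality $\EE_{P_1}\Phi \leq \KL(P_1\|P_2)+\log\EE_{P_2}e^\Phi$, where
$P_1$ is the law of $(\xi_k,W_{k-1})$ and $P_2=\mu\otimes u$:
\[ h(W_k)-h(W_{k-1}) \leq 2\,\EE\log\sqrt{\frac{u_{\xi_k}(W_k)}{\bar u(W_k)}}
   \leq 2\,\KL(P_1\|P_2) + 3\Lambda(\mu)w_k~. \]
Given $\xi_1,\dots,\xi_{k-1}$, the variable $\xi_k$ is independent of $W_{k-1}$. By
convexity, $\KL(P_1\|P_2)$ is therefore at most the mean relative entropy, with respect to
$\mu$, of the law of $\xi_k$ given $\xi_1,\dots,\xi_{k-1}$. By the chain rule these
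quantities add up to $\KL(\xi\,\|\,\mu^{\otimes n})$.

Finally, $h(\sum\xi_kb_k+G) \leq h(W_n)$, because adding the independent vector $(Y+Y')/2$
does not decrease entropy. Summing over $k$ and using (\ref{W0}) and (\ref{energy}), we
obtain the first assertion. For signs, $\Lambda(\mu)=2\sqrt2$. \hfill$\square$

\step{4} We draw two conclusions from the lemma. Keep its notation, and let
$x_1,\dots,x_d$ be the eigenvalues of $\gamma^2s^2A^TA$. The first conclusion is
\begin{equation}\label{linear}
\sum_{i=1}^d\min(x_i,1) \leq 76\,K(1,s)~.
\end{equation}
Indeed, let $W=\sum\sigma_kb_k+G$ and $\Gamma=\sum b_k\otimes b_k$. By the independence of the
signs and Pinsker's inequality,
\[ \HH\Big(\sum\sigma_kb_k\Big) \geq \sum_kI(\sigma_k;W)
   \geq \frac12\sum_k\EE\big[\EE(\sigma_k|W)^2\big]~. \]
The $k$-th expectation is at least $b_k\cdot(\Id+\Gamma)^{-1}b_k$, which is the variance of
the best linear predictor of $\sigma_k$ from $W$. Hence
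$19K \geq \frac12\mathrm{tr}\,\Gamma(\Id+\Gamma)^{-1} \geq \frac14\sum\min(x_i,1)$.

The second conclusion is that, for every integer $J \geq 1$ and $\tau=2^J-1$,
\begin{equation}\label{digits}
F(4\tau,2^{-J}s) \geq \exp\big(-19J\,K(1,s)\big)~.
\end{equation}
We need two standard properties of $\HH$. First, for arbitrarily dependent $Y^{(j)}$,
\begin{equation}\label{subadd}
\HH\Big(\sum\theta_jY^{(j)}\Big) \leq \sum\HH(Y^{(j)}) \quad \text{if} \quad \sum\theta_j^2 \leq 1~.
\end{equation}
To see this, add independent standard Gaussian vectors $G_j$ to the $Y^{(j)}$. The mutual
information between the families $(Y^{(j)})$ and $(Y^{(j)}+G_j)$ is at most the right-hand
side. The vector $\sum\theta_jY^{(j)}+G$ can be produced from the second family by taking a
linear combination and adding noise, so data processing applies.

Second, we have the cut-off rate bound (cf.\ \cite{G})
\begin{equation}\label{cutoff}
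\HH(Y) \geq -\log\EE\big|\widehat Y(G/4\pi)\big|^2~.
\end{equation}
Indeed, if $v$ is the density of $Y+G$, the inequalities of Jensen and Cauchy--Schwarz give
\[ \HH(Y) \geq -2\log\int\sqrt{v(x)}\;\EE\varphi(x-Y)\,dx
   \geq -\log\int\big(\EE\varphi(x-Y)\big)^2dx~, \]
and by (\ref{prod}) the last integral equals $\EE|\widehat Y(G/4\pi)|^2$.

Now let $Z_1,\dots,Z_n$ be independent, each a sum of $\tau$ independent symmetric signs.
Every odd integer in $[-\tau,\tau]$ has a unique expansion $\sum_{j=0}^{J-1}2^j\sigma_j$ with
$\sigma_j=\pm1$, and negating the integer negates all the digits. Since $Z_k$ is symmetric,
each of its digits $\sigma_{jk}$ is a symmetric sign. For fixed $j$, the digits
$\sigma_{j1},\dots,\sigma_{jn}$ are independent. By (\ref{subadd}) and Lemma~\ref{ent}, the
vector
\[ Y = 2^{-J-1}\sum_kZ_kb_k = \sum_{j=0}^{J-1}2^{j-J-1}\sum_k\sigma_{jk}b_k \]
satisfies $\HH(Y) \leq 19JK$. On the other hand,
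\[ \big|\widehat Y(G/4\pi)\big|^2 = \prod_k\cos^{2\tau}\big(\pi2^{-J}sG\cdot a_k\big)
   \leq \exp\big(-4\tau f(2^{-J}sG)^2\big)~. \]
Together with (\ref{cutoff}), this proves (\ref{digits}).

\step{5} Put $L=\log V$ and $t=L/\alpha^2$. We may assume that $L \geq C_0d$ for a large
constant $C_0$, since otherwise (\ref{new}) holds with $C=e^{C_0}$. Observe that
$N \leq 3\alpha^2$ if $t \leq 2$, and $N \leq 2L/\log(2+t)$ if $t>2$.

If $t \leq p$, then $p\alpha^2 \geq C_0d$. By (\ref{step1}) and (\ref{Fa}) with $s=1$,
\[ \Q(S;\sqrt d) \leq e^{20d}F(p,1) \leq e^{-p\alpha^2/8}+C^dV^{-1}~, \]
as required.

Let $t>p$. Then $pN \leq 3L$. Choose
\[ s^2 = pNd/L^2~, \quad \text{so that} \quad s \leq \tfrac14~, \quad d/s^2 \geq L/3~, \quad
   \prod_ix_i = (Nd/L^2)^d\,e^{2L}~. \]
It suffices to show that $K(p,s) \geq pN/12000$. Indeed, (\ref{step1}) and (\ref{jensen})
then give, for $C_0$ large enough,
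\[ \Q(S;\sqrt d) \leq \exp\big(20pN/C_0^2-K(p,s)/8\big) \leq e^{-cpN}~. \]

Suppose first that $p<t \leq 2$. Since $tN \geq L$, we have
$\prod(tx_i) \geq (d/L)^de^{2L} \geq e^L$. By (\ref{Fb}),
\[ e^{-K(t,s)} \leq F(8t,s) \leq e^{-2L}+e^{-L/4}+e^{-L/96} \leq e^{-L/100}~. \]
By (\ref{jensen}), $K(p,s) \geq p\alpha^2/100 \geq pN/300$.

Suppose now that $t>2$. Let $J$ be the least integer with $\tau=2^J-1 \geq t$. Then
$\log(2+t) \leq J \leq 3\log(2+t)$, whence $L/J \leq N \leq 6L/J$. By (\ref{jensen}), it is
enough to prove that $K(1,s) \geq L/(2000J)$. Assume the contrary. Then (\ref{linear}) gives
\begin{equation}\label{few}
\sum_i\min(x_i,1) \leq \frac{L}{26J} \leq N~.
\end{equation}
Put $\lambda=L^2/(Nd)$. By (\ref{few}) and the concavity of the logarithm,
\[\begin{split}
2L = \sum_i\log(\lambda x_i)
 &\leq \sum_{x_i \geq 1}\log x_i + \sum_i\log\big(1+\lambda\min(x_i,1)\big) \\
 &\leq \sum_{x_i \geq 1}\log x_i + d\log\big(1+L^2/d^2\big)
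  \leq \sum_{x_i \geq 1}\log x_i + L~.
\end{split}\]
By (\ref{few}) again, at most $L/(26J)$ of the $x_i$ are $\geq 1$. Consequently
\[ \prod_i\big(1+4\tau4^{-J}x_i\big) \geq \prod_{x_i \geq 1}4^{-J}x_i \geq e^{L/2}~, \]
and (\ref{Fb}) yields
\[ F(4\tau,2^{-J}s) \leq e^{-L}+e^{-L/8}+e^{-L/96} \leq e^{-L/100}~. \]
Comparing with (\ref{digits}), we get $K(1,s) \geq L/(1900J)$, a contradiction. The theorem
is proved.

\section{Proof of Theorem~\ref{thm2}}

\step{1} Badly approximable vectors are supplied by the usual volume argument.

\begin{lemma}\label{generic}
Let $n \geq 3$ and $R \geq 1$. If $q=\sqrt n/(100\alpha)$ satisfies $q^{n-2} \geq 100R$, then
there is $v \in \RR^n$ such that $\|v\|_\infty=1$ and $\dist(sv,\ZZ^n) \geq \alpha$ for
$1/2 \leq s \leq R$.
\end{lemma}

\noindent{\em Proof.} Let $v_1=1$, and let $v_2,\dots,v_n$ be independent and uniform on
$[1/2,1]$. For $s \geq 1/2$ and $k \geq 2$, the density of $sv_k$ modulo $1$ is at most $4$.
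Hence
\[ \PP\big\{\dist(sv,\ZZ^n)<2\alpha\big\}
   \leq \Big(8\alpha\sqrt{2\pi e/(n-1)}\Big)^{n-1} \leq (0.41/q)^{n-1}~. \]
Take an $(\alpha/\sqrt n)$-net of $[1/2,R]$ with at most $1+100Rq \leq 101Rq$ points. By the
union bound, with positive probability $\dist(sv,\ZZ^n) \geq 2\alpha$ at all of them. Since
$|v| \leq \sqrt n$, the assertion follows. \hfill$\square$

\step{2} It suffices to give one example for each of the two terms. Recall that $D=\sqrt d$,
and let $e_1,\dots,e_d$ be the standard basis.

For the first term, take $m$ copies of each of the vectors $V^{1/d}(pm)^{-1/2}e_i$. For large
$m$ the condition (\ref{fs}) is vacuous. We have $\EE|S-\EE S|^2 \leq 9dV^{2/d}$, so $S$ lies
in a ball of radius $5\sqrt d\,V^{1/d}$ with probability at least $1/2$. This ball can be
covered by $11^dV$ balls of radius $\sqrt d$. Thus $\Q(S;\sqrt d) \geq (2\cdot11^dV)^{-1}$.

\step{3} For the second term, put
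\[ T=5^{d-1}V/\sqrt p~, \quad R=\sqrt d\,T~, \quad L'=\log(100R)~, \quad t'=L'/\alpha^2~, \]
and let $N'=\alpha^2+L'/\log(2+t')$ and $n_0=\lceil2\cdot10^4N'\rceil+2$. Since
$N'/\alpha^2 \geq \sqrt{(2+t')/2}$,
\[ \big(\sqrt{n_0}/(100\alpha)\big)^{n_0-2} \geq (2+t')^{(n_0-2)/4} \geq e^{L'}=100R~. \]
Let $v \in \RR^{n_0}$ be given by Lemma~\ref{generic}. Take the vectors $Tv_ke_1/|v|$,
$k \leq n_0$, together with $m$ copies of $e_i/(5\sqrt{pm})$ for each $i \geq 2$. This system
has the prescribed value of $V$. If $m$ is large and $|\eta| \leq \sqrt d$, only the first
$n_0$ coordinates of $A\eta$ can reach $1/2$ in absolute value. Hence (\ref{fs}) holds by the
choice of $v$.

The first coordinate of $S$ vanishes with probability at least $(1-p)^{n_0}$. The remaining
coordinates are independent of it and have total variance at most $9d/25$. Therefore
$\Q(S;\sqrt d) \geq \frac12e^{-2pn_0}$. Since $\log V \geq d$, we have
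$\log V \leq L' \leq C\log V+\log(1/p)$. It follows that $N' \leq CN+2\log(1/p)$ and
$pn_0 \leq CpN+C$, which completes the proof.

\section{Proof of Theorem~\ref{thm3}}

As before, $D=1$, so that $|a|=T$. Put $L=\log T$.

\step{1} For the lower bound take $n=\lceil2(1+\eps)L/\log t\rceil+3$. Then
$n/\alpha^2 \geq 2t/\log t$. For large $t_0$, the number $q=\sqrt n/(100\alpha)$ thus exceeds
both $100$ and $t^{1/(2+2\eps)}$, and so $q^{n-2} \geq 100T$. Apply Lemma~\ref{generic} with
$R=T$ and let $a=Tv/|v|$. Then (\ref{fs}) holds, and $\Q(S) \geq 2^{-n}$ gives the claim.

\step{2} For the upper bound write $\Q(S)=e^{-\kappa}$. The condition (\ref{p}) holds with
$p=1/2$, so (\ref{step1}) and (\ref{jensen}) give
\begin{equation}\label{Kkappa}
K(1,1/4\pi) \leq 16(\kappa+1)~.
\end{equation}
Fix a power of two $\delta \leq \eps/4$. Below, $C_\delta$ denotes constants that depend only
on $\delta$. Choose $M=2^J$ so that $\tau=(M/\delta)^2$ lies in $[4t,16t)$. For large $t_0$ we
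have $1 \leq J \leq \log_4t$.

Let $U_k$ be uniform on $\{0,\dots,M-1\}$ and let $B_k$ be a centred binomial variable with
parameters $(\tau,1/2)$, all of them independent. Put
\[ \xi_k=\big\lceil(B_k-U_k)/M\big\rceil~, \qquad
   Z_k=U_k+M\xi_k=B_k+\big((U_k-B_k)\bmod M\big)~. \]
The two terms of the last sum are independent. Hence the characteristic function of
$\sum a_kZ_k$ is at most $e^{-2\tau f^2}$ in absolute value. By (\ref{smooth}) and (\ref{Fa})
with $s=1/(10M)$,
\begin{equation}\label{Zupper}
\Q\Big(\sum a_kZ_k;2M\Big) \leq e\,F(2\tau,s) \leq C/T~.
\end{equation}

\step{3} The binary digits $U_k^{(j)}$, $0 \leq j<J$, of the $U_k$ are independent fair bits.
So there is a point $x$ such that the event
\[ \mathcal E=\Big\{\Big|\sum_ka_kU_k^{(j)}-x\Big| \leq 1/2 \ \text{ for all } j\Big\} \]
has probability $e^{-J\kappa}$. On $\mathcal E$, the sum $\sum a_kU_k$ is within $M/2$ of
$(M-1)x$. Let $\tilde U$ and $\tilde\xi$ have the laws of $U$ and $\xi$ conditioned on
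$\mathcal E$. Then
\begin{equation}\label{Zlower}
\Q\Big(\sum a_kZ_k;2M\Big) \geq e^{-J\kappa}\,\Q\Big(\sum a_k\tilde\xi_k\Big)~.
\end{equation}

We show that the conditioning has little effect on $\xi$. The function
$\omega(r)=\PP\{B_k=r\}$ is unimodal and bounded by $\tau^{-1/2}$. Therefore
\[ \sum_m\min_u\PP\{\xi_k=m\,|\,U_k=u\} \geq \sum_r\min\big(\omega(r),\omega(r+M-1)\big)
   \geq 1-M\tau^{-1/2}=1-\delta~. \]
This means that $\xi_k$ can be generated from $U_k$ by a procedure which, with probability
$1-\delta$, does not look at $U_k$. Let $\mathcal I$ be the random set of indices at which
it does look, and let $\mu$ be the law of $\xi_1$. By data processing and the chain rule,
\[ \KL(\tilde\xi\,\|\,\mu^{\otimes n})
   \leq \EE_{\mathcal I}\,\KL(\tilde U_{\mathcal I}\,\|\,U_{\mathcal I})
   \leq \delta\,\KL(\tilde U\,\|\,U)=\delta J\kappa~. \]
For the middle inequality, note that the $k$-th term in the chain rule for
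$\tilde U_{\mathcal I}$ is at most the $k$-th term for $\tilde U$, and that it is present
with probability $\delta$.

\step{4} We have $\EE\xi_1^6 \leq C\delta^{-6}$, so the Cauchy--Schwarz inequality gives
$\sum\sqrt{\mu_m}\,(1+m^2) \leq C_\delta$. Hence $\Lambda(\mu) \leq C_\delta$. By
Lemma~\ref{ent} with $s=1/4\pi$ and (\ref{Kkappa}), the sum $Y=\sum a_k\tilde\xi_k$ satisfies
\[ \HH(Y) \leq C_\delta(\kappa+1)+2\delta J\kappa~. \]
The supremum of the density of $Y+G$ is at least $e^{-h(Y+G)}$ and at most $C\Q(Y)$. Thus
$\Q(Y) \geq ce^{-\HH(Y)}$, and (\ref{Zupper}) and (\ref{Zlower}) yield
\[ L \leq (1+2\delta)J\kappa+C_\delta(\kappa+1) \leq (1+3\delta)(\kappa+\log2)\log_4t~, \]
provided that $t_0$ is large enough. Since $(1+3\delta)^{-1} \geq 1-\eps$, this is the
required upper bound.

\section{Remarks}

\begin{enumerate}
\item Theorem~\ref{thm1} can be read as an inverse theorem. Let $d=1$, let the $X_k$ be
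random signs, and suppose that $\Q(S;1/D) \geq e^{-\kappa}$ with $\kappa \geq 1$. If
\[ D|a| > (2+\kappa/\alpha^2)^{C\kappa}~, \]
then $\dist(\eta a,\ZZ^n)<\alpha$ for some $\eta \in [1/(2\|a\|_\infty),D]$. This has the
form of Dirichlet's theorem, with $\kappa$ in place of the number of coordinates. The bound
(\ref{old}) gives such a conclusion only for $\alpha^2 \geq c\kappa$. For inverse theorems
stated in terms of generalised arithmetic progressions, see \cite{NV,GZ}.

\item In \cite{V,EGZ,RV3} the constant $\alpha$ is replaced by a function growing like
$\sqrt{\log|A\eta|}$, fast enough to make the exponential term negligible. The new range in
Theorem~\ref{thm1} is the complementary one, in which that term dominates.

\item A radius $r>d/D$ is covered by applying Theorem~\ref{thm1} with $d/r$ in place of $D$.
Optimality is asserted for the radius $d/D$ and $\gamma=1$. We have not determined the exact
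constant in the exponent outside the setting of Theorem~\ref{thm3}.

\item Binary expansions are used in a similar spirit in Bukh's work \cite{B} on sums of
dilates. In (\ref{digits}) the digits are dependent, which is the reason for working with
Shannon entropy.
\end{enumerate}

\end{document}
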